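\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\RES}{RES}
\DeclareMathOperator{\op}{op}
\newcommand{\Qk}{Q_{\mathrm{key}}}
\newcommand{\Qs}{Q_{\mathrm{sw}}}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\SAT}{\mathrm{SAT}}

\begin{document}

\title[Resilience for Unions of Conjunctive Queries]{The Complexity of Resilience for
Unions of Conjunctive Queries under Set Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
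The resilience of a Boolean query $Q$ in a database $D$ is the least number of facts
whose removal from $D$ makes $Q$ false. Under set semantics, where every fact costs one,
Freire, Gatterbauer, Immerman, and Meliou proved that the resilience problem of every
self-join-free conjunctive query is in P or NP-complete, and they asked for the
complexity of unions of conjunctive queries. We show that unions admit no such dichotomy.
Unless P${}={}$NP, there are two unions of conjunctive queries, both with resilience
problems in P, whose disjunction has an NP-intermediate resilience problem. Under the same
assumption, it is undecidable whether the resilience problem of a given union of
conjunctive queries is in P.
\end{abstract}

\maketitle

\section{Introduction}

If P${}\neq{}$NP, then NP contains problems that are neither in P nor
NP-complete~\cite{Lad75}. Large natural subclasses of NP nevertheless avoid such
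\emph{NP-intermediate} problems, and much work in constraint satisfaction and in database
theory aims to find out how far these dichotomies extend. This article is about one such
class, which arises when we ask for a smallest change to a database that removes an
unwanted answer. The task has been studied as deletion propagation with source
side-effects~\cite{BKT02} and, for Boolean queries, under the name
\emph{resilience}~\cite{FGIM15}.

Fix a finite relational signature. A \emph{fact} is an expression $R(a_1,\dots,a_k)$, where
$R$ is a $k$-ary relation symbol and $a_1,\dots,a_k$ are arbitrary elements. A
\emph{database} is a finite set of facts. A \emph{conjunctive query} is the existential
closure of a non-empty conjunction of relational atoms, and a \emph{union of conjunctive
queries (UCQ)} is a finite disjunction of conjunctive queries. Queries contain no
constants, no negation, and no disequalities. A \emph{witness} of a UCQ $Q$ is a set of
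facts obtained from the atoms of one disjunct by substituting elements for the variables.
So $Q$ holds in $D$ if and only if $D$ includes a witness. A \emph{contingency set} is a
subset of $D$ that meets every witness included in $D$, and the \emph{resilience}
$\res_Q(D)$ is the minimum size of a contingency set. For fixed $Q$, the problem $\RES(Q)$
is to decide for given $D$ and $k$ whether $\res_Q(D)\le k$. It is clearly in NP.

\subsection{Set Semantics and Bag Semantics}

In the definition above, which is the original one, every fact can be deleted at cost one.
This is called \emph{set semantics}. Freire, Gatterbauer, Immerman, and
Meliou~\cite{FGIM15} proved that $\RES(Q)$ is in P or NP-complete if $Q$ is a conjunctive
query in which no relation symbol is repeated. Such queries are called
\emph{self-join-free}. They later extended the dichotomy to certain binary queries with
self-joins~\cite{FGIM20}. Makhija and Gatterbauer~\cite{MG23} obtained further hardness
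results and conjectured a dichotomy for all conjunctive queries.

Under \emph{bag semantics}, facts come with multiplicities that serve as deletion costs.
In this setting, dichotomies have been published for self-join-free conjunctive
queries~\cite{MG23}, for incidence-acyclic UCQs~\cite{BSL24}, and for UCQs over a single
binary relation~\cite{BS26}, and Bodirsky, Semani\v{s}inov\'a, and Lutz~\cite{BSL24}
formulated a dichotomy conjecture for all UCQs. The last two articles treat resilience as
a valued constraint satisfaction problem. This needs multiplicities, and the two semantics
are known to give different complexities for some queries~\cite{MG23}. For set semantics,
the complexity of UCQs was raised as an open problem in the concluding section
of~\cite{FGIM15}.

\medskip
\noindent{\bf Question 1.} Is $\RES(Q)$ in P or NP-complete for every UCQ $Q$?
\medskip

The dichotomy of~\cite{FGIM15} comes with a criterion that can be checked on the query.
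One might hope for this even in the absence of a dichotomy.

\medskip
\noindent{\bf Question 2.} Is there an algorithm that decides for a given UCQ $Q$ whether
$\RES(Q)$ is in P?

\subsection{Combinations of Tractable Problems}

Our construction has a parallel in the work of Bodirsky and Greiner~\cite{BG20} on combinations of two
tractable constraint satisfaction problems (CSPs). Their theme is that a choice which is
harmless for one theory can become a source of hardness when a second theory constrains
the same variables. In~\cite[Section~5]{BG20} they use this to show that combinations cannot
be classified in general. They start from a digraph of Bodirsky and Grohe~\cite{BG08} whose
CSP is, for instance, coNP-intermediate, and they make this CSP trivial by adding a vertex
with a loop. The combination with $(\mathbb N;\neq)$ can forbid the new vertex, and so the
hidden problem reappears.

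In our setting, a combination corresponds to a disjunction
$Q_1\vee Q_2$, because a contingency set has to deal with both queries. The loop
corresponds to a \emph{switch}, a single fact that belongs to every witness of $Q_2$ and
therefore makes $\RES(Q_2)$ trivial. The query $Q_1$ forces a certain number of deletions
by itself. If this number is the whole budget, then the switch is out of reach, and the
forced deletions have to be chosen so that they also destroy $Q_2$.

Two further ideas are needed. First, a UCQ cannot express disequality. We show that the
optimal \emph{cost} of $Q_1$ can detect it, and we use this to enforce functional
dependencies. Second, a finite query has to generate the intermediate problem on its own.
Feder and Vardi~\cite{FV98} showed how disequality can be used to encode computations in
monotone existential second-order sentences. There is an obstacle to using such a
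computation to activate hard constraints: by omitting a fact, a database can fix the value
of any of our Boolean variables, including one that reports a successful computation. We
therefore let each single connection between a clause and a variable pass through a
computation of its own. Fixing a value along the way cuts the connection.

\subsection{Results}

Both questions have negative answers. A conjunctive query is \emph{connected} if its atoms
cannot be split into two non-empty parts without common variables.

\begin{theorem}\label{thm:intermediate}
Suppose that $\mathrm P\neq\mathrm{NP}$. Then there are unions $Q_1$ and $Q_2$ of connected
conjunctive queries such that $\RES(Q_1)$ and $\RES(Q_2)$ are in P, while
$\RES(Q_1\vee Q_2)$ is neither in P nor NP-hard, even with respect to polynomial-time
Turing reductions.
\end{theorem}

\begin{theorem}\label{thm:undecidable}
Suppose that $\mathrm P\neq\mathrm{NP}$. Then it is undecidable whether $\RES(Q)$ is in P
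for a given UCQ $Q$, and it is undecidable whether $\RES(Q)$ is NP-complete.
\end{theorem}

Both theorems follow from a construction that realises padded versions of satisfiability
as resilience problems. For a deterministic one-tape Turing machine $M$ we write
$t_M(m)\in\mathbb N\cup\{\infty\}$ for its running time on the unary input $m$. A
\emph{3-CNF formula} has at most three literals in each clause.

\begin{theorem}\label{thm:main}
From $M$ one can compute unions $Q_1$ and $Q_2$ of connected conjunctive queries, over a
signature of maximal arity seven, such that $\RES(Q_1)$ and $\RES(Q_2)$ are in P and
$Q_M:=Q_1\vee Q_2$ has the following properties.
\begin{enumerate}
\item\label{it:upper} The number $\res_{Q_M}(D)$ can be computed in polynomial time with a
satisfiability oracle. The oracle is only asked about 3-CNF formulas with at most $18m$
variables, for numbers $m$ that satisfy $m+t_M(m)\le|D|$.
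\item\label{it:lower} Given $m$ with $t_M(m)<\infty$ and a 3-CNF formula $\phi$ with at most
$m/7$ clauses, one can compute in time polynomial in $|\phi|+m+t_M(m)$ a database $D$ and a
number $k$ such that $\phi$ is satisfiable if and only if $\res_{Q_M}(D)\le k$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} also gives a UCQ whose resilience can be computed in time
$|D|^{O(\log|D|)}$, with an exponent that is optimal under the exponential-time hypothesis
(Corollary~\ref{cor:eth}). Our queries do not use \emph{exogenous} relations, that is,
relations whose facts must not be deleted. So the results hold whether or not such relations
are permitted. The construction does rely on unions and on unit costs. It does not settle
the conjecture of~\cite{MG23} for single conjunctive queries, and it makes no claim about
bag semantics.

\subsection{Outline of the article}

In Section~\ref{sect:switch} we introduce the two queries and determine the resilience of
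their disjunction. Section~\ref{sect:runs} describes the computation that is carried out
along each connection, and Section~\ref{sect:reductions} contains the proof of
Theorem~\ref{thm:main}. Examples follow in Section~\ref{sect:examples}. In
Section~\ref{sect:non-class} we derive Theorems~\ref{thm:intermediate}
and~\ref{thm:undecidable}.

\section{Switches and Keys}\label{sect:switch}

It is convenient to represent the switch by a relation symbol of arity zero. The following
transformation removes such symbols at the end. For a UCQ $Q$, let $Q^+$ be obtained by
giving every relation symbol an additional first argument, and by filling this argument
with the same new variable in all atoms of a disjunct. Every disjunct of $Q^+$ is
connected. For a database $D$ over the new signature and an element $g$, let $D_g$ consist
of the facts of $D$ with first entry $g$, with this entry removed.

\begin{lemma}\label{lem:root}
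We have $\res_{Q^+}(D)=\sum_g\res_Q(D_g)$.
\end{lemma}

\begin{proof}
All facts in a witness of $Q^+$ have the same first entry. The witnesses in $D$ with first
entry $g$ correspond to the witnesses of $Q$ in $D_g$.
\end{proof}

For the rest of this section, fix a finite set of \emph{types}. Every type $\alpha$ has a
\emph{label} from a finite alphabet $\Sigma$ and a \emph{key position} in $\{3,4,5,6\}$.

\begin{definition}
A \emph{configuration} $v$ consists of a type $\alpha$ and a tuple $(z_1,\dots,z_6)$ of
elements. Its \emph{key} is the entry at the key position of $\alpha$. Its \emph{content}
is the triple $(a,z_1,z_2)$, where $a$ is the label of $\alpha$.
\end{definition}

The signature consists of a symbol $A$ of arity zero (the switch), a unary symbol $C$, and
two symbols $\alpha^0$ and $\alpha^1$ of arity six for each type $\alpha$. For a
configuration $v$ as above and $b\in\{0,1\}$ we write $v^b$ for the fact
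$\alpha^b(z_1,\dots,z_6)$. We call $v$ \emph{open} in $D$ if both $v^0$ and $v^1$ belong to
$D$, and we write $\op(D)$ for the number of open configurations. Open configurations will
serve as Boolean variables.

We specify queries by listing their witnesses. Our descriptions only prescribe relation
symbols and equalities between entries, so each of them can be written as a finite union of
conjunctive queries by identifying variables. The witnesses of the \emph{key query} $\Qk$
are the following.
\begin{enumerate}
\item[(K1)] $\{C(x),v^0,v^1\}$, where $x$ is the key of $v$.
\item[(K2)] $\{u^0,u^1,v^0,v^1\}$, where $u$ and $v$ have the same key and the same content,
but different types.
\end{enumerate}

\begin{definition}
A database $D$ is \emph{coherent} if the following holds for every element $x$ that is the
key of an open configuration:
\begin{itemize}
\item $C(x)\in D$,
\item all open configurations with key $x$ have the same content, and
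\item no two of them have the same type.
\end{itemize}
\end{definition}

Coherence is not preserved when an element is duplicated, and it forbids certain pairs of
elements from being distinct. The optimal cost of $\Qk$ nevertheless detects it.

\begin{lemma}\label{lem:key}
The number $\res_{\Qk}(D)$ can be computed in polynomial time. It is at most $\op(D)$, with
equality if and only if $D$ is coherent.
\end{lemma}

\begin{proof}
Every witness consists of facts that belong to a single key, so the resilience is a sum of
independent contributions $\beta_x$, one for each element $x$. Let $n_x$ be the number of
open configurations with key $x$. If $n_x=0$ then $\beta_x=0$, so suppose that $n_x\ge1$.
Apart from $C(x)$, it only matters which configurations remain open after the deletion, and
closing one of them costs one.

If $C(x)$ is present and is kept, then by (K1) all $n_x$ configurations must be closed, and
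this suffices. If $C(x)$ is absent or deleted, then only (K2) matters. In this case a set of
configurations may remain open if and only if, for each content, all its members with this
content have the same type. The largest such set has size
\[
s_x:=\sum_{\gamma}\ \max_{\alpha}\
\bigl|\{v \text{ open}\mid v\text{ has key }x,\text{ content }\gamma,\text{ and type }\alpha\}\bigr|
\ \ge\ 1 .
\]
Hence $\beta_x=n_x-s_x$ if $C(x)\notin D$, and $\beta_x=\min(n_x,\,1+n_x-s_x)$ if
$C(x)\in D$. These numbers can be computed in polynomial time. We have $\beta_x\le n_x$, with
equality if and only if $C(x)\in D$ and $s_x=1$. Finally, $s_x=1$ says that only one content
occurs and that no type occurs twice.
\end{proof}

\begin{example}
Let $u$ and $v$ have different types and the same key $x$, and let
$D=\{C(x),u^0,u^1,v^0,v^1\}$. If the contents differ, then deleting $C(x)$ suffices, and the
resilience is $1$. If the contents agree, then $D$ also includes a witness of the form (K2).
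No fact belongs to all three witnesses, so the resilience is $2=\op(D)$.
\end{example}

A \emph{rule} is a conjunctive query that uses only the symbols $\alpha^0$ and $\alpha^1$.
Fix a finite set of rules. The witnesses of the \emph{switch query} $\Qs$ are the following.
\begin{enumerate}
\item[(S1)] $\{A,v^0,v^1\}$, for every configuration $v$.
\item[(S2)] $\{A\}\cup W$, for every witness $W$ of a rule.
\end{enumerate}
Since $A$ lies in every witness, $\res_{\Qs}(D)$ is $1$ if $\Qs$ holds in $D$ and is $0$
otherwise.

We associate with $D$ a CNF formula $\phi_D$ whose variables are the open configurations.
The value $b$ for $v$ will mean that $v^b$ is kept and $v^{1-b}$ is deleted. For every
witness $W\subseteq D$ of a rule, $\phi_D$ has the clause that consists of
\[
\text{the literals } v \text{ with } v \text{ open and } v^0\in W,\qquad
\text{and the literals } \neg v \text{ with } v \text{ open and } v^1\in W .
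\]
This clause says that some fact of $W$ is deleted. It may be empty.

\begin{proposition}\label{prop:switch}
Let $Q:=\Qk\vee\Qs$ and $\beta:=\res_{\Qk}(D)$. If $A\notin D$, or if $D$ is coherent and
$\phi_D$ is satisfiable, then $\res_Q(D)=\beta$. Otherwise $\res_Q(D)=\beta+1$.
\end{proposition}

\begin{proof}
If $A\notin D$ then $D$ includes no witness of $\Qs$ and the claim is clear. So let $A\in D$.
Then $\beta\le\res_Q(D)\le\beta+1$, because $A$ can be added to a contingency set for $\Qk$.

Suppose that $\Gamma$ is a contingency set for $Q$ of size $\beta$. Then $A\notin\Gamma$,
since otherwise $\Gamma\setminus\{A\}$ would be a contingency set for $\Qk$ of size
$\beta-1$. By (S1), the set $\Gamma$ contains a fact of every open configuration. Together
with Lemma~\ref{lem:key} this gives $\op(D)\le|\Gamma|=\beta\le\op(D)$. So $D$ is coherent,
and $\Gamma$ consists of exactly one fact of each open configuration. It therefore describes
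an assignment, and by (S2) this assignment satisfies $\phi_D$.

Conversely, suppose that $D$ is coherent and that $\phi_D$ has a satisfying assignment.
Delete $v^{1-b}$ for every open configuration $v$ with value $b$. No configuration remains
open, which destroys the witnesses (K1), (K2), and (S1). The witnesses (S2) are destroyed
because the clauses are satisfied. The cost is $\op(D)=\beta$.
\end{proof}

\section{Runs over Linked Lists}\label{sect:runs}

In a coherent database, the key of an open configuration determines its content. We view
this as a read-only memory, and we now design a program that inspects one memory cell in
each step. The program checks a computation with two pointers that move in one direction, a
technique that is familiar from multi-head automata~\cite{Ros66}. It takes a particularly
simple form for machines that store their data in a queue.

A \emph{queue machine} has a finite alphabet $\Sigma$ containing the letters $\bullet$ and
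$\#$, a finite set of states, an initial state $q_0$, and a state $\st{halt}$. Every other
state $q$ is of one of two kinds. A \emph{popping} state removes the first letter $a$ of the
queue and passes to a state $\delta(q,a)$. A \emph{pushing} state appends a fixed letter
$a_q$ and passes to a state $\delta(q)$. On input $m$ the queue initially contains
$\bullet^m\#$. We only consider machines that never pop from an empty queue on these inputs.

Fix a Turing machine $M$. In the standard simulation, the tape is kept in the queue and is
rotated once for each step of $M$. This yields a queue machine, computable from $M$, whose
running time $t(m)$ on input $m$ satisfies
\begin{equation}\label{eq:time}
t_M(m)\ \le\ t(m)\ \le\ O\bigl((1+m+t_M(m))^2\bigr).
\end{equation}
If $t(m)<\infty$, then the \emph{trace} for $m$ is the word $\bullet^m\#$ followed by all
letters that are pushed, in the order in which they are pushed.

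The \emph{control states} of our program are the states of the queue machine together with
six new states $\st{start}$, $\st{cmp}_1$, $\st{cmp}_2$, $\st{find}_1$, $\st{find}_2$, and
$\st{skip}$. The types are the tuples $(i,j,p,a)$, where $i,j\in\{1,2,3\}$, where $p$ is a
control state, and where $a\in\Sigma$ is the label. We call $i$ and $j$ the \emph{first} and
the \emph{second index}. We write configurations as
\[
u=(i,j,p,a;\ e,s,c,d,r,w).
\]
Thus the content of $u$ is $(a,e,s)$, and we call $e$ its \emph{entry} and $s$ its
\emph{successor}. The key is one of the \emph{registers} $c,d,r,w$. Which one depends on $p$
and is shown in Table~\ref{tab:program}. There is a \emph{transition} $u\to u'$ if
\[
u'=(i,j,p',a';\ e',s',c,d,r',w')
\]
and $u,u'$ match a row of the table. The new content $(a',e',s')$ is unconstrained except in
the second row. Note that the table only prescribes types and equalities between elements.

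\begin{table}[ht]
\begin{center}
\begin{tabular}{lllll}
\toprule
$p$ & key & condition & $p'$ & $(r',w')$\\
\midrule
$\st{start}$ & $c$ & & $\st{cmp}_1$ & $(c,d)$\\
\addlinespace
$\st{cmp}_1$ & $r$ & $a'=a$ and $e'=e$ & $\st{cmp}_2$ & $(s,w)$\\
$\st{cmp}_2$ & $w$ & $a=\bullet$ & $\st{cmp}_1$ & $(r,s)$\\
$\st{cmp}_2$ & $w$ & $a=\#$ & $\st{find}_1$ & $(c,c)$\\
\addlinespace
$\st{find}_1$ & $r$ & $a=\bullet$ & $\st{find}_1$ & $(s,w)$\\
$\st{find}_1$ & $r$ & $a=\bullet$ and $e=c$ & $\st{find}_2$ & $(c,w)$\\
$\st{find}_2$ & $r$ & $a=\bullet$ & $\st{find}_2$ & $(s,w)$\\
$\st{find}_2$ & $r$ & $a=\bullet$ and $e=d$ & $\st{skip}$ & $(c,w)$\\
\addlinespace
$\st{skip}$ & $w$ & $a=\bullet$ & $\st{skip}$ & $(r,s)$\\
$\st{skip}$ & $w$ & $a=\#$ & $q_0$ & $(r,s)$\\
\addlinespace
$q$ popping & $r$ & & $\delta(q,a)$ & $(s,w)$\\
$q$ pushing & $w$ & $a=a_q$ & $\delta(q)$ & $(r,s)$\\
$\st{halt}$ & $d$ & \multicolumn{3}{l}{no transition}\\
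\bottomrule
\end{tabular}
\end{center}
\caption{The keys and the transitions of the program.}
\label{tab:program}
\end{table}

A \emph{start configuration} has control state $\st{start}$, and a \emph{halting
configuration} has control state $\st{halt}$. No transition enters a start configuration,
and none leaves a halting configuration. A \emph{run} is a sequence of configurations,
linked by transitions, that leads from a start configuration to a halting configuration.
Its \emph{length} is the number of its terms. The \emph{parameters} $(i,j,c,d)$ are constant
along a run. The first configuration has key $c$ and the last one has key $d$.

\begin{definition}
A \emph{store} is a partial function $\mu$ that assigns to elements triples consisting of a
label, an entry, and a successor. A run \emph{agrees} with $\mu$ if $\mu$ maps the key of
each of its configurations to the content of this configuration. For an element $x$ put
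$x_0:=x$, and let $x_{k+1}$ be the successor in $\mu(x_k)$, as long as this is defined. If
$x_0,\dots,x_{m-1}$ have label $\bullet$ and $x_m$ has label $\#$, then the sequence of the
entries of $x_0,\dots,x_{m-1}$ is called the \emph{roster} of $x$.
\end{definition}

An element has at most one roster. We do not assume that $x_0,x_1,\dots$ are distinct.

\begin{lemma}\label{lem:sound}
Suppose that a run of length $\ell$ with parameters $(i,j,c,d)$ agrees with a store $\mu$.
Then $c$ and $d$ have the same roster, and both of them occur in it. The length $m$ of this
roster satisfies $m+t(m)\le\ell$.
\end{lemma}

\begin{proof}
After the first step, the run alternates between $\st{cmp}_1$ and $\st{cmp}_2$, with keys
$c_0,d_0,c_1,d_1,\dots$. By the second row of the table, $c_k$ and $d_k$ have the same label
and the same entry. The run continues this phase if the label is $\bullet$, leaves it if the
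label is $\#$, and cannot proceed otherwise. So $c$ and $d$ have a common roster, say of
length $m$. This phase has more than $m$ configurations.

In state $\st{find}_1$ the keys are $c_0,c_1,\dots$, and all of them must have label
$\bullet$. The state can only be left at a key with entry $c$, so $c$ occurs in the roster.
The state $\st{find}_2$ shows the same for $d$. The run then enters $\st{skip}$ with
$r=w=c$, and it reaches $q_0$ with $r=c_0$ and $w=c_{m+1}$.

We claim that from now on the control states are those of the queue machine on input $m$,
and that there are indices $k\le l$ such that $r=c_k$, $w=c_l$, and the labels of
$c_k,\dots,c_{l-1}$ spell the current queue. This holds initially, with $k=0$ and $l=m+1$.
In a popping state the queue is non-empty, so the label of $c_k$ is its first letter. The
run passes to the correct state, and $k$ increases by one. In a pushing state $q$ the run
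can only proceed if $c_l$ has label $a_q$, and then $l$ increases by one. This proves the
claim. As the run ends in $\st{halt}$, the machine halts on input $m$, and the last phase
has $t(m)+1$ configurations.
\end{proof}

The converse has to take into account that a coherent database admits only one open
configuration of each type at a given key.

\begin{lemma}\label{lem:complete}
Let $t(m)<\infty$ and let $L$ be the length of the trace for $m$. Let $\mu$ be a store and
let $c,d$ be elements such that
\begin{itemize}
\item $c_0,\dots,c_{L-1},d_0,\dots,d_{L-1}$ are pairwise distinct,
\item the labels of $c_0,\dots,c_{L-1}$, and those of $d_0,\dots,d_{L-1}$, spell the trace,
\item $c_k$ and $d_k$ have the same entry for all $k<L$, and\item $c$ and $d$ occur in the roster of $c$.
\end{itemize}
Then for all $i,j\in\{1,2,3\}$ one can compute in polynomial time a run with parameters
$(i,j,c,d)$ that agrees with $\mu$ and has length $O(m+t(m))$. All its keys are among the
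$2L$ listed elements, and no two of its terms have the same control state and the same key.
\end{lemma}

\begin{proof}
Begin with $(r,w)=(c,d)$ and follow the table, always taking the content from $\mu$ and
leaving $\st{find}_1$ and $\st{find}_2$ at the first opportunity. By the assumptions, every
phase described in the proof of Lemma~\ref{lem:sound} can be completed. In the last phase
the popping steps have the keys $c_0,c_1,\dots$ and the pushing steps have the keys
$c_{m+1},\dots,c_{L-1}$, so the run does not leave the list. The states $\st{start}$ and
$\st{halt}$ occur once. For every other control state, the keys at which it occurs move
strictly forward along one of the two lists.
\end{proof}

\section{On the Reductions to and from Satisfiability}\label{sect:reductions}

In this section we prove Theorem~\ref{thm:main}. We use the types of
Section~\ref{sect:runs}, and the rules with the following witnesses.
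\begin{enumerate}
\item[(R1)] $\{u^1,v^0\}$, where $u\to v$.
\item[(R2)] $\{u_1^0,u_2^0,u_3^0\}$, where $u_1,u_2,u_3$ are start configurations with the
same key, and $u_i$ has first index $i$.
\item[(R3)] $\{u^1,v^1\}$, where $u$ and $v$ are halting configurations with the same key,
$u$ has second index $1$, and $v$ has second index $2$ or $3$.
\end{enumerate}
If all configurations involved are open, then the corresponding clauses of $\phi_D$ are
$\neg u\vee v$, $u_1\vee u_2\vee u_3$, and $\neg u\vee\neg v$. In general some literals are
missing. Informally, (R2) lets a clause select one of its literals, (R1) transports the
selection along a run, and (R3) prevents the selection of opposite literals.

We treat the two reductions in separate lemmata. The first has to cope with arbitrary
coherent databases.

\begin{lemma}\label{lem:upper}
For coherent $D$, the satisfiability of $\phi_D$ can be decided in polynomial time with a
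satisfiability oracle that is only asked about 3-CNF formulas with at most $18m$ variables,
for numbers $m$ that satisfy $m+t(m)\le|D|$.
\end{lemma}

\begin{proof}
All configurations in this proof are open. Write $u\leadsto v$, and say that $v$ is
\emph{reachable} from $u$, if a possibly empty sequence of transitions leads from $u$ to $v$
through open configurations. A configuration $v$ is \emph{forced true} if (R1) contributes
the unit clause $v$ to $\phi_D$, and it is \emph{forced false} if (R1) contributes the unit
clause $\neg v$. Start configurations are not forced true, and halting configurations are
not forced false. We reject if $\phi_D$ has an empty clause, or if a configuration that is
forced false is reachable from one that is forced true.

Otherwise we eliminate all variables except for the start configurations and the halting
configurations, which we call \emph{ports}. Let $\psi$ be the 3-CNF formula on the ports
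that consists of
\begin{itemize}
\item the clauses of $\phi_D$ that come from (R2) and (R3),
\item $\neg u\vee v$, for all start configurations $u$ and halting configurations $v$ with
$u\leadsto v$,
\item $v$, for every halting configuration $v$ that is reachable from a configuration that
is forced true, and
\item $\neg u$, for every start configuration $u$ from which a configuration that is forced
false is reachable.
\end{itemize}

We claim that $\psi$ is satisfiable if and only if $\phi_D$ is. Every clause of $\psi$
follows from $\phi_D$. Conversely, take an assignment that satisfies $\psi$. Call a
configuration a \emph{source} if it is forced true or if it is a true start configuration.
Make a configuration that is not a port true if and only if it is reachable from a source.
Then everything that is reachable from a source is true; for halting configurations this is
guaranteed by $\psi$. Moreover, every true configuration that is not halting is reachable
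from a source. Hence the implications and the positive unit clauses from (R1) are satisfied.
If a configuration that is forced false were true, then it would be reachable from a source.
This is excluded by the initial test and by the last kind of clause in $\psi$. The claim
follows.

Next we show that $\psi$ decomposes into small parts. Consider the undirected graph on the
elements of $D$, with loops allowed, in which $c$ and $d$ are adjacent if $u\leadsto v$ for
some start configuration $u$ with key $c$ and some halting configuration $v$ with key $d$.
The keys of the variables in any clause of $\psi$ lie in one connected component. So $\psi$
is a conjunction of formulas on disjoint sets of variables, one for each component. By
coherence, the configurations with a given key have the same label and distinct types.
There are nine choices for the two indices, so each element is the key of at most $18$
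ports. In particular, components without an edge can be solved by exhaustive search.

Now consider a component with an edge. Since $D$ is coherent, there is a store $\mu$ that
maps the key of every open configuration to its content. For an edge between $c$ and $d$,
take a shortest sequence of transitions that gives rise to it. This is a run that agrees
with $\mu$ and consists of distinct open configurations, so its length is at most $|D|$. By
Lemma~\ref{lem:sound}, the elements $c$ and $d$ have the same roster and occur in it, and
the length $m$ of this roster satisfies $m+t(m)\le|D|$. By connectivity, all elements of the
component have this same roster and occur in it. The component therefore has at most $m$
elements, and its formula has at most $18m$ variables. We pass this formula to the oracle.
\end{proof}

\begin{lemma}\label{lem:lower}
Given $m$ with $t(m)<\infty$ and a 3-CNF formula $\phi$ with at most $m/7$ clauses, one can
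compute in time polynomial in $|\phi|+m+t(m)$ a coherent database $D$ with $A\in D$ such
that $\phi_D$ is satisfiable if and only if $\phi$ is.
\end{lemma}

\begin{proof}
We may assume that $\phi$ has at least one clause. We first bound the number of occurrences
of each variable in the usual way~\cite{Tov84}. Replace the $k$ occurrences of a variable by
new variables $y_1,\dots,y_k$, and add the clauses $\neg y_l\vee y_{l+1}$, with indices
modulo $k$. Then negate those new variables whose occurrence in an original clause is
negative. The resulting formula $\phi'$ is satisfiable if and only if $\phi$ is. Each of its
variables has one negative and two positive occurrences. We give the number $1$ to the
negative occurrence and the numbers $2$ and $3$ to the positive ones. If $\phi$ has $n$
clauses, then $\phi'$ has at most $4n$ clauses and at most $3n$ variables. Call these
clauses and variables the \emph{nodes}. There are at most $m$ of them, so we can fix a
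sequence of length $m$ in which every node occurs.

Let $L\le m+1+t(m)$ be the length of the trace for $m$, and let $\bot$ be a new element. We
define a store $\mu$. For each node $x$ it contains a list $x=x_0,x_1,\dots,x_{L-1}$, where
$x_1,\dots,x_{L-1}$ are new elements and the successor of $x_{L-1}$ is $\bot$. The labels
spell the trace. The first $m$ entries form the fixed sequence of nodes, and all other
entries are $\bot$. The database $D$ consists of the following facts.
\begin{itemize}
\item The fact $A$, and the facts $C(x_k)$ for all nodes $x$ and all $k<L$.
\item If the $i$-th literal of the clause $c$ is the $j$-th occurrence of the variable $d$,
then $D$ contains $v^0$ and $v^1$ for all configurations $v$ of the run with parameters
$(i,j,c,d)$ from Lemma~\ref{lem:complete}. We call this the run of the occurrence.
\item If the clause $c$ has no $i$-th literal, where $i\le3$, then $D$ contains the single
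fact $u^0$ for the configuration $u=(i,1,\st{start},\bullet;\ \bot,\bot,c,\bot,\bot,\bot)$.
\end{itemize}

The open configurations are precisely those on the runs, and they agree with $\mu$. Consider
two distinct open configurations with the same key. If they lie on the same run, then their
control states differ by Lemma~\ref{lem:complete}. Otherwise, either the key lies in the
list of a clause and their first indices differ, or it lies in the list of a variable and
their second indices differ. In all cases the types differ, so $D$ is coherent.

Transitions preserve the parameters. So the clauses of $\phi_D$ from (R1) are implications
between configurations of the same run, and they include the implications between
consecutive terms. The facts of the third kind do not contribute here, because no transition
enters a start configuration. For each clause $c$ of $\phi'$, rule (R2) contributes the
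disjunction of the start configurations of the runs of its literals. Rule (R3) says that the
runs of two opposite occurrences of a variable do not both end in a true configuration.

If $\phi'$ has a satisfying assignment, give all configurations on the run of an occurrence
the truth value of the corresponding literal. This satisfies $\phi_D$. Conversely, suppose
that $\phi_D$ has a satisfying assignment. In each clause of $\phi'$ select a literal whose
run begins with a true configuration. These runs also end in true configurations, so no two
selected literals are opposite. Hence $\phi'$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Q_1:=\Qk^+$ and $Q_2:=\Qs^+$, so that $Q_M=(\Qk\vee\Qs)^+$. These queries can be
computed from $M$, their disjuncts are connected, and the maximal arity is seven. The
problem $\RES(Q_1)$ is in P by Lemmata~\ref{lem:root} and~\ref{lem:key}. The problem
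$\RES(Q_2)$ is in P by Lemma~\ref{lem:root}, because $\res_{\Qs}$ only takes the values $0$
and $1$.

For item~\eqref{it:upper}, Lemma~\ref{lem:root} allows us to treat each database $D_g$
separately. By Proposition~\ref{prop:switch} and Lemma~\ref{lem:key}, it remains to decide
the satisfiability of $\phi_{D_g}$ in the case that $D_g$ is coherent. This is done by
Lemma~\ref{lem:upper}, and \eqref{eq:time} gives $m+t_M(m)\le m+t(m)\le|D_g|\le|D|$.

For item~\eqref{it:lower}, take the database $D$ from Lemma~\ref{lem:lower} and put
$k:=\op(D)$. By \eqref{eq:time} this can be done in the required time. Since $D$ is coherent,
$k=\res_{\Qk}(D)$. Since $A\in D$, Proposition~\ref{prop:switch} shows that the resilience
of $\Qk\vee\Qs$ in $D$ is at most $k$ if and only if $\phi$ is satisfiable. Finally, add the
same first entry to all facts of $D$.
\end{proof}

\section{Examples}\label{sect:examples}

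The running time of $M$ determines how much of the satisfiability problem the query $Q_M$
can express. We begin with the two extreme cases.

\begin{example}\label{expl:extreme}
If $M$ halts on no input, then the oracle in Theorem~\ref{thm:main}\eqref{it:upper} is never
used, and $\RES(Q_M)$ is in P. If $t_M$ is bounded by a polynomial, then
Theorem~\ref{thm:main}\eqref{it:lower} is a polynomial-time reduction from 3-SAT, and
$\RES(Q_M)$ is NP-complete.
\end{example}

Even in the second case, the hardness is confined to exact computation.

\begin{example}
For every $M$ and every $\varepsilon>0$, the number $\res_{Q_M}(D)$ can be approximated
within a factor of $1+\varepsilon$ in polynomial time. Indeed, by
Proposition~\ref{prop:switch} the contribution of $D_g$ is $\beta_g$ or $\beta_g+1$, where
$\beta_g:=\res_{\Qk}(D_g)$. If $\beta_g\ge1/\varepsilon$, then we use $\beta_g+1$. Otherwise
we find a minimum contingency set for $D_g$ by exhaustive search.
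\end{example}

Between the two extremes there are queries whose complexity can be determined quite
precisely. We use the \emph{exponential-time hypothesis (ETH)} in the following form, which
is equivalent to the usual one by the sparsification lemma~\cite{IPZ01}: the satisfiability
of 3-CNF formulas with $n$ clauses cannot be decided in time $2^{o(n)}$.

\begin{corollary}\label{cor:eth}
There is a UCQ $Q$ such that $\RES(Q)$ can be solved in time $N^{O(\log N)}$ on databases
with $N$ facts, but not in time $N^{o(\log N)}$ unless ETH fails.
\end{corollary}

\begin{proof}
Let $M$ count to $2^{\lceil\sqrt m\rceil}$ and halt, so that
$2^{\sqrt m}\le t_M(m)\le2^{O(\sqrt m)}$, and put $Q:=Q_M$. If $t_M(m)\le N$, then
$m\le\log_2^2N$. So exhaustive search answers each oracle question in
Theorem~\ref{thm:main}\eqref{it:upper} in time $2^{O(\log^2N)}$. By
Theorem~\ref{thm:main}\eqref{it:lower} with $m=7n$, a formula with $n$ clauses is transformed
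in time $2^{O(\sqrt n)}$ into a database with $N\le2^{O(\sqrt n)}$ facts. An algorithm with
running time $N^{o(\log N)}$ would then decide satisfiability in time $2^{o(n)}$.
\end{proof}

\section{The Impossibility of a Complexity Classification}\label{sect:non-class}

To obtain an intermediate problem from the weaker assumption P${}\neq{}$NP, we use the
padding that appears in a well-known proof of Ladner's theorem. For a function
$H\colon\mathbb N\to\mathbb N$ put
\[
\SAT_H:=\bigl\{\psi\,0\,1^{n^{H(n)}}\ \big|\ \psi\in\SAT \text{ and } n=|\psi|\bigr\}.
\]

\begin{lemma}[{\cite[proof of Theorem~3.3]{AB09}}]\label{lem:ladner}
There is a function $H$, computable in time polynomial in $n$, with the following property.
If $\mathrm P\neq\mathrm{NP}$, then $\SAT_H$ is not in P and $H(n)$ tends to infinity.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:intermediate}]
Fix an integer $\kappa$ such that every formula of length $n\ge2$ can be transformed in
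polynomial time into an equisatisfiable 3-CNF formula with at most $n^\kappa/7$ clauses. Let
$M$ be a machine that on input $m$ computes $n:=\lfloor m^{1/\kappa}\rfloor$ and $H(n)$,
counts to $n^{H(n)}$, and halts. Then $t_M(m)$ is at least $n^{H(n)}$ and at most polynomial
in $m+n^{H(n)}$. Let $Q_1$, $Q_2$, and $Q_M$ be the queries from Theorem~\ref{thm:main}.

Given a word $\psi01^{n^{H(n)}}$ with $n=|\psi|\ge2$, transform $\psi$ into 3-CNF and apply
Theorem~\ref{thm:main}\eqref{it:lower} with $m:=n^\kappa$. This takes time polynomial in the
length of the word, and words of any other form are easily dealt with. So $\SAT_H$ reduces
to $\RES(Q_M)$ in polynomial time, and $\RES(Q_M)$ is not in P by Lemma~\ref{lem:ladner}.

Suppose for contradiction that there is a polynomial-time Turing reduction from $\SAT$ to
$\RES(Q_M)$. We compose it with the algorithm from Theorem~\ref{thm:main}\eqref{it:upper}.
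This gives a constant $\gamma\ge1$ and an algorithm that decides $\SAT$ on inputs of length
$l\ge2$ in time $l^\gamma$, using an oracle for 3-CNF formulas with at most $18m$ variables,
where $t_M(m)\le l^\gamma$. After renaming variables and removing repeated clauses, these
formulas have length $O(m^4)$.

Since $H$ tends to infinity, we have $t_M(m)\ge m^{10\gamma}$ for all sufficiently large
$m$. So in every oracle question either $m$ is bounded by a constant or $m\le l^{1/10}$.
Hence, for sufficiently large $l$, all questions have length at most $\sqrt l$. If we answer
them recursively, then the running time $T$ satisfies
$T(l)\le l^\gamma\bigl(1+T(\sqrt l)\bigr)$ for all large $l$. This implies
$T(l)=O(l^{2\gamma+1})$, contradicting P${}\neq{}$NP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Given a Turing machine $M_0$, let $M$ erase its input and then run $M_0$ on the empty tape.
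The query $Q_M$ can be computed from $M_0$. If $M_0$ halts on the empty tape, then
$t_M(m)=O(m)$, and $\RES(Q_M)$ is NP-complete by Example~\ref{expl:extreme}. Otherwise $M$
halts on no input, and $\RES(Q_M)$ is in P by the same example. As P${}\neq{}$NP, an
algorithm that recognises either of the two cases would solve the halting problem.
\end{proof}

\end{document}
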